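\documentclass[twocolumn,aps,pre]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{braket}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imp}{Im}
\newcommand{\im}{{\rm i}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\cur}{\hat{\mathcal{J}}}
\newcommand{\cura}{\mathcal{J}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Oscillation frequencies and decay rates of the current in large dephased rings of interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the particle current in a ring of interacting fermions which is dephased at a rate $\gamma$ after a gauge field is switched off. For strong repulsion we derive the leading behavior of the current at every filling, with error bounds independent of the ring size $L$. At half-filling we obtain it in closed form, and we find that weak dephasing produces a decay rate and a frequency shift proportional to $\gamma^{2/3}$. For any interaction, filling and $\gamma>0$, we also prove that the slowest relaxation rate of the system is of order $L^{-2}$.
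\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Interactions can strongly modify the way in which a quantum system loses coherence to its environment \cite{Fazio}. A standard example is a lattice gas under dephasing, which for ultracold atoms is caused by light scattering \cite{Pichler}. The gas heats to infinite temperature, but its relaxation can be slow and far from exponential \cite{Poletti2012,CaiBarthel}.

The current in a ring is a simple probe of this relaxation. Choo, Bissbort and Poletti \cite{Choo} prepared spinless fermions in the ground state with a gauge field, removed the field, and simulated the dephased evolution on up to $8$ sites. They found that the interaction makes the current oscillate, most strongly at half-filling, with a frequency that grows with the interaction and is shifted by dephasing. They solved the time dependence analytically only without interactions. The same quench in an infinite closed chain had been simulated in \cite{Nakagawa}.

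The exact solutions of the dephased chain rely on the absence of interactions \cite{Medvedyeva,EsslerPenc}. With interactions, a slowest rate of order $L^{-2}$ is supported by strong-dephasing perturbation theory and by numerics \cite{CaiBarthel,Znidaric}, and infinite-temperature current correlations have been studied through scaling arguments and simulations \cite{DeNardis}. Rigorous rates are available from the hypocoercivity method \cite{DMS,Fang,LiLu}. However, the many-body estimates of \cite{Fang} involve the norm of the generator, which grows with $L$, and here they would give only $L^{-4}$. The work closest to our mechanism is that of Castelnovo {\it et al.} \cite{Castelnovo}. They showed that the coherences of a single domain wall dephase at a rate proportional to the length of a string of flipped spins, and they solved that one-body problem with Bessel functions.

In this work we treat the many-body problem of \cite{Choo} analytically, with estimates that remain valid in the thermodynamic limit. For strong repulsion we derive the current at half-filling in closed form. This determines the amplitude of the oscillations, their frequencies and their damping, and it shows that the effect of weak dephasing is not analytic in $\gamma$. Away from half-filling we prove that the non-interacting decay law is recovered at strong repulsion. For arbitrary interaction we bound the slowest relaxation rate from above and below by multiples of $L^{-2}$. To our knowledge these statements have not been established before.

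Section \ref{sec:model} contains the model and the locality estimates on which we rely. In section \ref{sec:results} we state and derive the results, first for strong and then for arbitrary interaction. Section \ref{sec:conclusions} contains our conclusions.

\section{Model}\label{sec:model}

We take $N$ spinless fermions on a ring of $L\ge6$ sites, with $1\le N\le L-1$ and $\hbar=1$. The Hamiltonian is $H(\phi)=T(\phi)+VW$, where $T(\phi)=\sum_lT_l(\phi)$ and
\begin{equation}
T_l(\phi)=-J\big(e^{-\im\phi}c^\dagger_lc_{l+1}+\mbox{H.c.}\big),\quad W=\sum_ln_ln_{l+1}.
\end{equation}
We take $J>0$ and write $T=T(0)$. After the quench the state obeys $\dot\rho=\Li\rho$, with
\begin{align}
\Li\rho&=-\im[H(0),\rho]+\Di\rho,\\
\Di\rho&=\gamma\sum_l\big(2n_l\rho n_l-\{n_l,\rho\}\big).
\end{align}
The dissipator multiplies the matrix element between two occupation configurations by $-\gamma d$, where $d$ is the number of sites on which they differ. As in \cite{Choo}, the current is $\cura(t)=\tr[\rho(t)\cur]$, with
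\begin{equation}
\cur=\frac1L\sum_lj_l,\qquad j_l=-\im J\big(c^\dagger_lc_{l+1}-c^\dagger_{l+1}c_l\big).
\end{equation}
The initial state $\rho_0$ is any density matrix on the $N$-particle ground space of $H(\phi)$. Averaging it over translations does not change $\cura(t)$, so we take it translation invariant. Then $\cura(t)=\tr(\rho_0\,e^{t\Li^\dagger}j_0)$.

For $V\ge J$ we set $\eps=J/V$ and use the standard decomposition of an operator into parts $X^{(m)}$ with $[W,X^{(m)}]=mX^{(m)}$ \cite{MacDonald}. The operators $T_l$ and $j_l$ have only the parts $m=0,\pm1$, which act on the sites $l-1,\dots,l+2$. The anti-Hermitian operator
\begin{equation}
S_\phi=\big[T^{(1)}(\phi)-T^{(-1)}(\phi)\big]/V
\end{equation}
satisfies $[VW,S_\phi]=T^{(1)}(\phi)+T^{(-1)}(\phi)$. With $\ad B=[B,\cdot\,]$ we define $\Si_\phi=\ad S_\phi$ and
\begin{equation}
\Gi=\im V\ad W+\Gi_1,\qquad \Gi_1=\im\ad T^{(0)}+\Di .
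\end{equation}
Thus $\Gi$ is $\Li^\dagger$ without the hops that change $W$.

Since $\|T\|$ grows with $L$, an expansion in $\eps$ must use locality. Let $\mathfrak A_k$ be the number-conserving operators built from the sites within distance $k$ of site $0$. For $r\ge1$ we define
\begin{equation}
\|X\|_{(r)}=\inf\sum_{k\ge0}e^{k/r}\|X_k\|,
\end{equation}
where the infimum is over decompositions $X=\sum_kX_k$ with $X_k\in\mathfrak A_k$, and $\|\cdot\|$ is the operator norm. We say that $B=\sum_lB_l$ has strength $b$ if each $B_l$ conserves the particle number, acts on $l-1,\dots,l+2$ and has norm at most $b$. Throughout, $C$ denotes numerical constants, independent of $L$, $N$, $\phi$, $t$ and all couplings. We need three estimates.

First, if $\mathcal B=\ad B$ with $B$ of strength $b$, or if $\mathcal B=\Di$ and $b=\gamma$, then
\begin{equation}\label{eq:loc1}
\|\mathcal BX\|_{(2r)}\le Cbr\|X\|_{(r)}.
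\end{equation}
Indeed $\mathcal B$ maps $\mathfrak A_k$ into $\mathfrak A_{k+3}$ with norm at most $Cb(k+1)$, and $(k+1)e^{-k/2r}\le Cr$.

Second, let $\mathcal M=\im V\ad W+\Di+\im\ad B$, with $B_l$ Hermitian and $B$ of strength $b$. For any real $V$ and $\gamma,s\ge0$,
\begin{equation}\label{eq:loc2}
\|e^{s\mathcal M}X\|_{(r)}\le C\|X\|_{(r)}\quad\mbox{if } r\ge1+bs.
\end{equation}
This is a Lieb-Robinson bound \cite{LR}. We include the argument because the velocity must not depend on $V$. Take $X\in\mathfrak A_k$, and let $\mathcal M_p$ retain only the $B_l$ supported within distance $k+4p$ of site $0$. The interaction and the dissipator contain only the commuting operators $n_l$. Hence $Y_p(s)=e^{s\mathcal M_p}X$ stays in the algebra generated by $\mathfrak A_{k+4p}$ and the two adjacent $n_l$, which lies in $\mathfrak A_{k+4p+1}$.

Put $Z_0=Y_0$ and $Z_p=Y_p-Y_{p-1}$. The difference $\mathcal M_p-\mathcal M_{p-1}$ contains a bounded number of $B_l$, and for $p\ge2$ these commute with $Y_{p-2}$. All the evolutions contract the operator norm, so Duhamel's formula gives
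\begin{equation}
\|Z_p(s)\|\le C_0b\int_0^s\|Z_{p-1}(s')\|\,ds'
\end{equation}
with a numerical constant $C_0$. Therefore $\|Z_p\|\le(C_0bs)^p\|X\|/p!$, which is at most $e^{-5p}\|X\|$ for $p>p_0=\lceil e^6C_0bs\rceil$. The decomposition
\begin{equation}\label{eq:pieces}
e^{s\mathcal M}X=Y_{p_0}+\sum_{p>p_0}Z_p
\end{equation}
then gives Eq.(\ref{eq:loc2}).

Third, with $r=1+Jt$,
\begin{equation}\label{eq:loc3}
\|(e^{t\Li^\dagger}-e^{t\Gi})j_0\|_{(4r)}\le C\eps Jr^2(r+\gamma t).
\end{equation}
To see this, note that $\mathcal B=\Li^\dagger-\Gi$ equals $[\im V\ad W,\Si_0]$. It follows that
\begin{align}
&\frac{d}{ds}\Big[e^{(t-s)\Li^\dagger}(1-\Si_0)e^{s\Gi}\Big]\nonumber\\
&\qquad=e^{(t-s)\Li^\dagger}\big(\mathcal B\Si_0+[\Gi_1,\Si_0]\big)e^{s\Gi}.
\end{align}
We apply this to $j_0$ and integrate from $0$ to $t$. Since $S_0$ has strength $\eps$, Eqs.(\ref{eq:loc1},\ref{eq:loc2}) bound the two boundary terms containing $\Si_0$ by $C\eps Jr$, and the integral by $C\eps J(J+\gamma)tr^2$. This proves Eq.(\ref{eq:loc3}).

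\section{Current decay in large rings}\label{sec:results}

For $V=0$ the current commutes with the Hamiltonian and $\cura(t)=\cura(0)e^{-2\gamma t}$ \cite{Choo}. We first describe what replaces this law at strong repulsion. The two formulas of section \ref{sec:filling} are derived in sections \ref{sec:initial}--\ref{sec:low}, and section \ref{sec:gap} deals with arbitrary $V$.

\subsection{Effect of the filling}\label{sec:filling}

Let $M$ be the semi-infinite tridiagonal matrix
\begin{equation}\label{eq:M}
M_{nn}=2\gamma n,\quad M_{n,n+1}=M_{n+1,n}=-2\im J,\quad n\ge1,
\end{equation}
and let $g(t)=(e^{-tM})_{11}$. This function is real, because conjugation with ${\rm diag}(\im^n)$ makes $M$ real.

Our main result concerns half-filling, $N=L/2$. For any $\phi$, $\gamma\ge0$ and $t\ge0$, provided that
\begin{equation}\label{eq:cond}
V\ge12J,\qquad L\ge16(1+Jt)\ln(V/J),
\end{equation}
the current satisfies
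\begin{align}\label{eq:main}
&\Big|\cura(t)-\frac{2J^2}{V}\sin\phi\,\cos(Vt)\,g(t)\Big|\nonumber\\
&\qquad\le C\frac{J^3}{V^2}(1+Jt)^3(1+Jt+\gamma t).
\end{align}
To leading order the gauge field thus only sets the amplitude, while the interaction sets a carrier frequency $V$. The envelope $g$ is independent of both. At fixed $\gamma/J$ the error is small compared with $J^2/V$ for $Jt\ll(V/J)^{1/4}$. For $\gamma>0$ and large $V$ this window is much longer than the decay time of $g$.

For every $N$ and $L$, and for $V\ge J$, we also have
\begin{equation}\label{eq:low}
\big|\cura(t)-\cura(0)e^{-2\gamma t}\big|\le C\frac{J^2}{V}(1+Jt)^2(1+Jt+\gamma t).
\end{equation}
We show below that in a large ring at fixed filling other than $1/2$, and with $\sin\phi\ne0$, the initial current is of order $J$. In that case oscillations are a relative correction of order at most $J/V$. At half-filling, instead, they make up the whole leading term. This accounts for the contrast between fillings observed in \cite{Choo}.

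\subsection{Effect of the dephasing rate}\label{sec:dephasing}

For $\gamma=0$ one has $g(t)={\rm J}_1(4Jt)/(2Jt)$, with ${\rm J}_1$ a Bessel function. The frequencies then fill the known two-domain-wall continuum between $V-4J$ and $V+4J$ \cite{Ishimura}.

For $\gamma>0$ the Hermitian part of $M$ is at least $2\gamma$, so $|g(t)|\le e^{-2\gamma t}$. As in \cite{Castelnovo}, the resolvent equation is a Bessel recurrence. Set $x=2J/\gamma$ and $\nu=s/2\gamma$. From $I_{\mu-1}-I_{\mu+1}=(2\mu/x)I_\mu$ one checks that the rapidly decaying vector $\psi_n=\im^{n-1}I_{\nu+n}(x)$ satisfies $[(s+M)\psi]_n=2JI_\nu(x)\delta_{n1}$. Therefore
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-st}g(t)\,dt=\frac{I_{\nu+1}(x)}{2J\,I_\nu(x)} .
\end{equation}
By Bessel's equation $I_\nu(x)$ and $I_{\nu+1}(x)$ cannot vanish together. The poles are therefore exactly the zeros of $I_\nu(x)$ as a function of the order, and at each pole $-s$ is an eigenvalue of $M$. The hopping in $M$ is bounded, so $e^{-tM}$ is compact for $t>0$, and the rightmost poles give the long-time behavior of $g$ \cite{Engel}.

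For $\gamma>4J$ all poles are real. Indeed the hopping has norm $4J$, and the discs of radius $4J$ around the points $2\gamma n$ are disjoint. Each contains exactly one eigenvalue of $M$, and the spectrum is symmetric under complex conjugation. In this regime the only frequency in the leading term of Eq.(\ref{eq:main}) is $V$.

For small $\gamma/J$ the rightmost poles are instead two simple poles $s=-\Gamma\pm\im\Omega$. As $\gamma/J\to0$,
\begin{align}
\Gamma&=\sqrt3\,|a_1|\,(J\gamma^2)^{1/3}\,[1+o(1)],\label{eq:Gamma}\\
4J-\Omega&=|a_1|\,(J\gamma^2)^{1/3}\,[1+o(1)],\label{eq:Omega}
\end{align}
where $a_1\approx-2.338$ is the first zero of the Airy function. The residues are $\mp\im(\gamma/J)[1+o(1)]$, so at long times
\begin{equation}
g(t)\simeq\frac{2\gamma}{J}\,e^{-\Gamma t}\sin(\Omega t).
\end{equation}
The leading term of the current then has the two frequencies $V\pm\Omega$, which dephasing moves towards each other. Its damping exceeds the non-interacting rate $2\gamma$ by a factor that diverges as $(J/\gamma)^{1/3}$. By Eq.(\ref{eq:main}), $V/J\gg(J/\gamma)^{11/3}$ suffices for this term to dominate at times of order $1/\Gamma$. Airy zeros are familiar from the confinement of domain walls by a real linear potential \cite{McCoyWu}, and the complex version occurs for spins diffusing in a field gradient \cite{Stoller}.

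To derive Eqs.(\ref{eq:Gamma},\ref{eq:Omega}) we start from \cite{DLMF}
\begin{equation}
I_\nu(x)=\frac1{2\pi\im}\int_{\infty-\im\pi}^{\infty+\im\pi}e^{x\cosh z-\nu z}\,dz .
\end{equation}
We put $\nu=\im x+x^{1/3}\zeta$ and $z=\im\pi/2+u$, and define $F_x(\zeta)=x^{1/3}e^{\im\pi\nu/2}I_\nu(x)$. Then
\begin{equation}
F_x(\zeta)=\frac{x^{1/3}}{2\pi\im}\int e^{\im x(\sinh u-u)-x^{1/3}\zeta u}\,du .
\end{equation}
As contour we choose the polygon through $\infty-3\pi\im/2$, $-3\pi\im/2$, $0$, $\pi e^{\im\pi/6}$ and $\infty+\im\pi/2$. On it, with $u=p+\im q$,
\begin{equation}
\re[\im(\sinh u-u)]=q-\cosh p\,\sin q\le-|u|^3/C .
\end{equation}
This is immediate on the horizontal and vertical parts. On the slanted part it follows from $\cosh p\ge1+3q^2/2$ and $\sin q\ge q-q^3/6$. We now rescale $u=x^{-1/3}\beta v$ with $\beta=2^{1/3}e^{-\im\pi/6}$. Dominated convergence gives, for $x\to\infty$ and locally uniformly in $\zeta$,
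\begin{equation}\label{eq:airy}
F_x(\zeta)\to\frac{\beta}{2\pi\im}\int_{\infty e^{-\im\pi/3}}^{\infty e^{\im\pi/3}}\!e^{v^3/3-\beta\zeta v}dv=\beta\Ai(\beta\zeta).
\end{equation}
The zeros $a_k$ of $\Ai$ are negative and simple. By Hurwitz's theorem the poles with bounded $\zeta$ are simple and lie at
\begin{equation}
s_k=4\im J-2|a_k|\,e^{\im\pi/6}(J\gamma^2)^{1/3}[1+o(1)].
\end{equation}
Their complex conjugates are also poles. At a zero of $F_x$,
\begin{equation}
\frac{I_{\nu+1}}{\partial_\nu I_\nu}=-\im\,\frac{F_x(\zeta+x^{-1/3})}{x^{-1/3}F_x'(\zeta)}\to-\im ,
\end{equation}
which gives the stated residue.

It remains to exclude slower poles at other frequencies. Fix $K>0$, put $\ell=Kx^{1/3}$, and suppose that $M\psi=\mu\psi$ with $\re\mu\le\gamma\ell$. Since $\re\mu=2\gamma\langle n\rangle$, at least half of $\sum_n|\psi_n|^2$ comes from $n\le\ell$. Also $|\imp\mu|<4J$, so we write $\imp\mu=-4J\cos\theta$ with $0<\theta<\pi$. With the normalization $\psi_1=\sin\theta$, the eigenvalue equation is equivalent to
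\begin{equation}
\psi_n=\sin n\theta+\sum_{m<n}\frac{\sin(n-m)\theta}{\sin\theta}\,\frac{2\gamma m-\re\mu}{2\im J}\,\psi_m .
\end{equation}
For $n\le4\ell$ the moduli of the coefficients in the sum add up to at most $CK^2/(x^{1/3}\sin\theta)$.

Assume that $x^{1/3}\sin\theta\to\infty$ along some sequence. Then $\psi_n=\sin n\theta+o(1)$ uniformly for $n\le4\ell$. Because $\sum_{n\le m}\sin^2n\theta=m/2+O(1/\sin\theta)$, the sites $n\le\ell$ would carry at most a fraction $1/4+o(1)$ of the weight, which is a contradiction. Hence $\sin\theta=O(x^{-1/3})$. This means that $\zeta$ is bounded for the pole or for its conjugate, so Eq.(\ref{eq:airy}) applies. This completes the derivation of Eqs.(\ref{eq:Gamma},\ref{eq:Omega}).

\subsection{Initial state at half-filling}\label{sec:initial}

We now begin the derivation of Eq.(\ref{eq:main}). Let $\ket{\rm e}$ and $\ket{\rm o}$ be the two crystals, with the even or the odd sites occupied, and let $\langle\cdot\rangle_{\rm cr}$ be the average in their equal mixture. We compare the ground state with the crystals through local observables, which avoids estimating a global overlap.

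Let $\sigma$ be a translation-invariant state at half-filling, and let $w=\tr(\sigma n_0n_1)$. Then for all $r\ge1$
\begin{equation}\label{eq:compare}
|\tr\sigma X-\langle X\rangle_{\rm cr}|\le C\big(\sqrt{rw}+e^{-L/2r}\big)\|X\|_{(r)}.
\end{equation}
To prove this, take $X\in\mathfrak A_k$ with $k<L/2$. Let $\Pi=\Pi_{\rm e}+\Pi_{\rm o}$ project on the two alternating patterns of these $2k+1$ sites. At half-filling a bond is empty with the same probability $w$ with which it is full, so $p=\tr\sigma(1-\Pi)\le4kw$. By the Cauchy-Schwarz inequality, replacing $X$ with $\Pi X\Pi$ changes $\tr\sigma X$ by at most $2\sqrt p\,\|X\|$. The two patterns contain different numbers of particles, so
\begin{equation}
\Pi X\Pi=\bra{\rm e}X\ket{\rm e}\Pi_{\rm e}+\bra{\rm o}X\ket{\rm o}\Pi_{\rm o}.
\end{equation}
Since $\tr\sigma n_0=1/2$, each pattern has probability within $p$ of $1/2$. The total error is thus at most $C\sqrt{kw}\,\|X\|$. For $k\ge L/2$ we use the trivial bound $2\|X\|$. Summing over a decomposition of $X$ gives Eq.(\ref{eq:compare}).

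We apply this to the rotated ground state $\sigma=e^{S_\phi}\rho_0e^{-S_\phi}$. In this paragraph all hopping operators carry the phase $\phi$. Using $\Si_\phi(VW)=T^{(0)}-T$, we have exactly
\begin{align}
e^{\Si_\phi}H(\phi)&=VW+T^{(0)}+\sum_lR_l,\\
R_l&=\int_0^1e^{s\Si_\phi}\Si_\phi\big[sT_l+(1-s)T_l^{(0)}\big]ds,
\end{align}
and $\|R_0\|_{(2)}\le C\eps J$ by Eqs.(\ref{eq:loc1},\ref{eq:loc2}). The state $\sigma$ minimizes the rotated Hamiltonian, while $W$ and $T^{(0)}$ annihilate both crystals. Therefore
\begin{equation}
Vw+\tr\sigma T_0^{(0)}\le\langle R_0\rangle_{\rm cr}-\tr\sigma R_0 .
\end{equation}
The operator $T_0^{(0)}$ only connects the patterns $0100\leftrightarrow0010$ and $1101\leftrightarrow1011$. Each of them has an empty or a full bond, so $|\tr\sigma T_0^{(0)}|\le6Jw$. With Eqs.(\ref{eq:cond},\ref{eq:compare}) we obtain $w\le C\eps^2(\sqrt w+\eps^4)$, and hence
\begin{equation}\label{eq:w}
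\sqrt w\le C\eps^2 .
\end{equation}

\subsection{Origin of the oscillations}\label{sec:pair}

Let $r=1+Jt$ and $X=e^{t\Li^\dagger}j_0$, so that $\|X\|_{(r)}\le CJ$ and $\cura(t)=\tr(\sigma e^{\Si_\phi}X)$. By Taylor's formula and Eq.(\ref{eq:loc1}), $e^{\Si_\phi}X$ differs in norm from $X+\Si_\phi X$ by at most $C\eps^2Jr^2$. Equations (\ref{eq:cond},\ref{eq:compare},\ref{eq:w}) then give
\begin{equation}
\big|\cura(t)-\langle X\rangle_{\rm cr}-\langle\Si_\phi X\rangle_{\rm cr}\big|\le C\eps^2Jr^2 .
\end{equation}
The term $\langle X\rangle_{\rm cr}$ vanishes exactly, because the reflection $l\to-l$ preserves $\Li$ and the mixture of crystals but reverses $\cur$. In the last term we replace $\Li^\dagger$ with $\Gi$. By Eqs.(\ref{eq:loc1},\ref{eq:loc3}) this costs at most $C\eps^2Jr^3(r+\gamma t)$, which is the error in Eq.(\ref{eq:main}).

We are left with $\bra{\rm e}[S_\phi,e^{t\Gi}\cur]\ket{\rm e}$, where we used translation invariance. This can be computed exactly. For $1\le n\le N-1$, let $\ket{n,\pm}$ be the sum of the $N$ states obtained from $\ket{\rm e}$ by shifting $n$ consecutive particles one site to the right ($+$) or to the left ($-$). We fix the signs by replacing each $c^\dagger_l$ with $c^\dagger_{l\pm1}$ in place. Each such state has an empty bond at one end of the shifted string and a full bond at the other. It has $W=1$ and differs from $\ket{\rm e}$ on $2n$ sites. The hops that conserve $W$ lengthen or shorten the string at either end, so
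\begin{equation}\label{eq:string}
T^{(0)}\ket{n,\pm}=-2J\big(\ket{n+1,\pm}+\ket{n-1,\pm}\big),
\end{equation}
with the convention $\ket{0,\pm}=\ket{N,\pm}=0$.

We have $S_\phi\ket{\rm e}=-\eps\ket\chi$, where $\ket\chi=e^{\im\phi}\ket{1,+}+e^{-\im\phi}\ket{1,-}$. Hence
\begin{equation}\label{eq:coh}
\bra{\rm e}[S_\phi,e^{t\Gi}\cur]\ket{\rm e}=2\eps\re\tr\big[\cur\,e^{t\Gi^\dagger}(\ket\chi\bra{\rm e})\big].
\end{equation}
Since $VW+T^{(0)}$ annihilates $\ket{\rm e}$, the bra does not evolve. By Eq.(\ref{eq:string}), $\Gi^\dagger$ acts on each of the two families $\ket{n,\pm}\bra{\rm e}$ as $-\im V-M_N$, where $M_N$ is $M$ restricted to $n\le N-1$. Dephasing therefore acts on the two defects as an imaginary potential that grows linearly with their distance.

The current operator only detects the shortest string, $\bra{\rm e}\cur\ket{n,\pm}=\mp\im(J/2)\delta_{n1}$. Thus Eq.(\ref{eq:coh}) equals
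\begin{equation}
\frac{2J^2}{V}\sin\phi\,\cos(Vt)\,(e^{-tM_N})_{11}.
\end{equation}
Finally, the Dyson series in the hopping for $(e^{-tM_N})_{11}$ and for $g(t)$ agree below order $2N-2$. Their difference is at most $2\sum_{p\ge L-2}(4Jt)^p/p!$, which is at most $C\eps$ under Eq.(\ref{eq:cond}). This proves Eq.(\ref{eq:main}).

\subsection{Current away from half-filling}\label{sec:low}

We next derive Eq.(\ref{eq:low}). Exchanging particles and holes reverses the signs of $J$ and $\phi$, which play no role in the estimates, so we take $N\le L/2$. A configuration with $W=0$ then exists, and the ground-state energy is at most $0$. Since $\|T_l(\phi)\|=J$, this gives $w_0=\tr(\rho_0n_0n_1)\le\eps$.

By Eq.(\ref{eq:loc3}) it suffices to study $\tr(\rho_0e^{t\Gi}j_0^{(m)})$ for $m=0,\pm1$. For $m=\pm1$ the operator $Y=e^{t\Gi}j_0^{(m)}$ obeys $[W,Y]=mY$, because $\Gi$ commutes with $\ad W$. From $\tr\rho_0[H(\phi),Y]=0$ and Eqs.(\ref{eq:loc1},\ref{eq:loc2}) we get, with $r=1+Jt$,
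\begin{equation}\label{eq:charged}
|\tr\rho_0Y|=\frac1V\big|\tr\rho_0[T(\phi),Y]\big|\le C\eps Jr .
\end{equation}

For $m=0$ we use the fact that particles which cannot be adjacent behave as free fermions \cite{Gomez,Zadnik}, in the following local form. Let $\mathfrak N$ be the set of operators that commute with $W$ and annihilate every Fock state with $W=0$. It is closed under adjoints and under multiplication by operators commuting with $W$. Put $h_l=(1-n_{l-1})c^\dagger_lc_{l+1}(1-n_{l+2})$. Up to elements of $\mathfrak N$, we have $T_l^{(0)}=-J(h_l+h_l^\dagger)$ and $j_l^{(0)}=-\im J(h_l-h_l^\dagger)$.

When $l$ and $l'$ are at distance $1$ or $2$, both products of $h_l$ and $h_{l'}^\dagger$ vanish. At larger distance the two operators commute. Denoting by $\#$ the number of occurrences of a pattern on the ring, we find
\begin{align}
\sum_{l,l'}[h_l,h_{l'}^\dagger]&=\#0100-\#0010=\#1010-\#0101\nonumber\\
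&=\#1101-\#1011 .
\end{align}
The last two steps follow by counting the left and right extensions of $010$ and of $101$. The final expression is a sum of local elements of $\mathfrak N$. Therefore
\begin{equation}\label{eq:almost}
\Gi\cur^{(0)}=-2\gamma\cur^{(0)}+\frac1L\sum_ly_l,
\end{equation}
where the $y_l$ are translates of an operator $y_0\in\mathfrak N$ with bounded support and $\|y_0\|\le CJ^2$.

An operator $X\in\mathfrak N\cap\mathfrak A_k$, and also its adjoint, annihilates every local pattern without a full bond, since such a pattern can be completed with empty sites. Hence $|\tr\rho_0X|\le(2k+1)w_0\|X\|$. The truncations of $\Gi$ preserve $\mathfrak N$, so this bound applies to each term of Eq.(\ref{eq:pieces}). It gives $|\tr\rho_0e^{s\Gi}y_0|\le C\eps J^2r$ for $s\le t$. Integrating Eq.(\ref{eq:almost}) we obtain
\begin{equation}
\big|\tr\rho_0\big(e^{t\Gi}-e^{-2\gamma t}\big)\cur^{(0)}\big|\le C\eps Jr^2 .
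\end{equation}
Together with Eq.(\ref{eq:loc3}), and Eq.(\ref{eq:charged}) at times $0$ and $t$, this proves Eq.(\ref{eq:low}).

To estimate the initial current, write $\cura(0)=2J\imp(e^{\im\phi}\kappa)$ with $\kappa=e^{-\im\phi}\tr(\rho_0c^\dagger_0c_1)$. The Hamiltonians $H(\phi\pm2\pi/L)$ are unitarily equivalent to $H(\phi)$, so their averages in $\rho_0$ cannot be lower \cite{Bohm}. This gives $|\imp\kappa|\le\tan(\pi/L)\re\kappa$. Moreover $-2JL\re\kappa$ is at most the ground-state energy. States with $W=0$ and site $0$ empty form a free open chain of $L-N$ sites \cite{Gomez}, and using them as trial states we find
\begin{equation}
\re\kappa\ge\frac1L\sum_{k=1}^N\cos\frac{\pi k}{L-N+1}.
\end{equation}
At fixed filling $0<\bar n<1/2$ and for every $V\ge0$, it follows that
\begin{equation}
\liminf_{L\to\infty}|\cura(0)|\ge\frac{2J}{\pi}(1-\bar n)\sin\Big(\frac{\pi\bar n}{1-\bar n}\Big)|\sin\phi| .
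\end{equation}

\subsection{Relaxation at arbitrary interaction}\label{sec:gap}

The previous formulas do not cover the latest times. We now give bounds valid at all times, for any real $V$, any $\gamma>0$ and any $N$-particle initial state. Let $\rho_\infty$ be the completely mixed state, and in this section let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the Hilbert-Schmidt norm and product. Then
\begin{align}
\|\rho(t)-\rho_\infty\|&\le\sqrt{11/9}\;e^{-\lambda t}\,\|\rho(0)-\rho_\infty\|,\label{eq:decay}\\
\lambda&=\frac{\gamma J^2\sin^2(\pi/L)}{(2\gamma+|V|+4J)^2}.\nonumber
\end{align}
In particular the current decays asymptotically at least at the rate $\lambda$. Let $\Delta$ be the smallest value of $-\re z$ among the non-zero eigenvalues $z$ of $\Li$. We have
\begin{equation}\label{eq:gap}
\lambda\le\Delta\le\gamma-\sqrt{\gamma^2-8J^2\sin^2(\pi/L)},
\end{equation}
where the upper bound holds whenever the square root is real. Both sides scale as $L^{-2}$, uniformly in $N$. For large $L$ the upper bound tends to the non-interacting gap $4\pi^2J^2/(\gamma L^2)$ \cite{Medvedyeva}, so to leading order interactions cannot accelerate the slowest relaxation. The current also obeys a bound independent of both $L$ and $V$,
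\begin{equation}\label{eq:integral}
\int_0^\infty\cura(t)^2\,dt\le\frac{J^2\ln2}{\gamma}.
\end{equation}

To prove these statements, write $\Li=\Ki+\Di$ with $\Ki=-\im\ad H(0)$ anti-Hermitian. Let $P$ project on the matrices that are diagonal in the occupation basis, and let $Q=1-P$. Then $P\Ki P=0$ and $-\Di\ge2\gamma Q$. We set $A=\Ki P$ and $\Lambda=A^\dagger A$.

A diagonal matrix $f$ is a function of the configuration. Let $\nabla_lf$ be $f$ minus the same function with the occupations of $l$ and $l+1$ exchanged. Then $\nabla_l$ is Hermitian, $\nabla_l^2=2\nabla_l$, and
\begin{equation}
\|Af\|^2=\sum_l\|[T_l,f]\|^2=J^2\sum_l\|\nabla_lf\|^2 .
\end{equation}
Thus $\Lambda=2J^2\sum_l\nabla_l$, and $-\Lambda$ generates a symmetric exclusion process. On any connected graph and for $1\le N\le L-1$, this process has the same spectral gap as a single random walker \cite{Caputo}. The lowest eigenvalue of $\Lambda$ on traceless $f$ is therefore $\Lambda_1=8J^2\sin^2(\pi/L)$.

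The step that removes the extensive norm of $\Li$ from the estimates is the inequality
\begin{equation}\label{eq:H2}
\|Q[T,[T,f]]\|^2\le2\|\Lambda f\|^2+24J^2\|Af\|^2 .
\end{equation}
To derive it, we sort the terms $[T_{l'},[T_l,f]]$ by the set of sites whose occupation they change. The terms with $l=l'$ are diagonal and are removed by $Q$. Distinct unordered pairs of bonds change distinct sets of sites, so their contributions are orthogonal.

A pair of adjacent bonds contributes an operator of norm at most $2J(\|[T_l,f]\|+\|[T_{l+1},f]\|)$. The squares of these norms add up to at most $16J^2\|Af\|^2$. For disjoint bonds the two orders give the same operator, with squared norm $J^4\|\nabla_l\nabla_{l'}f\|^2=4J^4\langle\nabla_lf,\nabla_{l'}f\rangle$. Written as a sum over ordered disjoint pairs, their total is
\begin{align}
8J^4\sum\langle\nabla_lf,\nabla_{l'}f\rangle&\le8J^4\Big(\Big\|\sum_l\nabla_lf\Big\|^2+\sum_l\|\nabla_lf\|^2\Big)\nonumber\\
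&=2\|\Lambda f\|^2+8J^2\|Af\|^2 .
\end{align}
Here we completed the double sum and applied the Cauchy-Schwarz inequality to the adjacent terms. This proves Eq.(\ref{eq:H2}).

We now use the modified norm of \cite{DMS,Fang}. Decompose $X=\rho-\rho_\infty$ into $f=PX$ and $Y=QX$, so that
\begin{equation}\label{eq:blocks}
\dot f=-A^\dagger Y,\qquad\dot Y=Af+\Di Y+Q\Ki Y .
\end{equation}
With $\alpha=2\gamma+|V|+4J$ define
\begin{equation}
u=A(\alpha^2+\Lambda)^{-1}f,\quad\eta^2=\langle f,\Lambda(\alpha^2+\Lambda)^{-1}f\rangle .
\end{equation}
Then $\|u\|\le\eta/\alpha$ and $\|u\|\le\|f\|/2\alpha$. The matrix $u$ only connects configurations that differ by one hop, so $\Di u=-2\gamma u$ and $\|[W,u]\|\le\|u\|$. Since $\alpha^2\ge12J^2$, Eq.(\ref{eq:H2}) applied to $(\alpha^2+\Lambda)^{-1}f$ gives $\|Q[T,u]\|\le\sqrt2\,\eta$. Hence $\|2\gamma u+Q\Ki u\|\le(1+\sqrt2)\eta$.

For $\Phi=\re\langle u,Y\rangle$, Eq.(\ref{eq:blocks}) now yields
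\begin{align}
\dot\Phi&=\eta^2-\re\langle2\gamma u+Q\Ki u,Y\rangle\nonumber\\
&\quad-\langle Y,A(\alpha^2+\Lambda)^{-1}A^\dagger Y\rangle\nonumber\\
&\ge\eta^2-(1+\sqrt2)\eta\|Y\|-\|Y\|^2\nonumber\\
&\ge\eta^2/2-4\|Y\|^2 .
\end{align}
Consider $E=\|X\|^2-4\gamma\Phi/5$. Because $|\Phi|\le\|X\|^2/(8\gamma)$, it lies between $0.9\|X\|^2$ and $1.1\|X\|^2$. Using $d\|X\|^2/dt\le-4\gamma\|Y\|^2$ and $\tr f=0$, we find
\begin{equation}
\dot E\le-\frac{4\gamma}5\|Y\|^2-\frac{2\gamma}5\eta^2\le-\frac{4\gamma}{11}\,\frac{\Lambda_1}{\alpha^2+\Lambda_1}\,E .
\end{equation}
As $\Lambda_1\le\alpha^2/8$, the right-hand side is at most $-2\lambda E$. This proves Eq.(\ref{eq:decay}) and the lower bound in Eq.(\ref{eq:gap}).

For the upper bound we eliminate $Y$ from Eq.(\ref{eq:blocks}). A real $z>-2\gamma$ is an eigenvalue of $\Li$ if $z+\Sigma(z)$ is singular on traceless diagonal matrices, where
\begin{equation}
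\Sigma(z)=A^\dagger(z-\Di-Q\Ki Q)^{-1}A
\end{equation}
and the inverse is taken on the range of $Q$. Since $H(0)$ is real, transposition reverses the sign of $\Ki$, commutes with $\Di$ and fixes diagonal matrices. It follows that $\Sigma(z)$ is Hermitian.

The operator being inverted has Hermitian part at least $z+2\gamma$. Hence $0<\Sigma(z)\le\Lambda/(z+2\gamma)$ on traceless diagonal matrices, and the lowest eigenvalue $\mu(z)$ obeys $0<\mu(z)\le\Lambda_1/(z+2\gamma)$. The continuous function $z+\mu(z)$ is thus positive at $z=0$ and non-positive at $z_0=-\gamma+\sqrt{\gamma^2-\Lambda_1}$. It has a zero in $[z_0,0)$, which proves the upper bound.

Last, Eq.(\ref{eq:integral}) follows from the entropy production \cite{Spohn}. With $U_l=1-2n_l$ we have $\Di\rho=(\gamma/2)\sum_l(U_l\rho U_l-\rho)$. For a state of full rank, the von Neumann entropy therefore grows at $\gamma/2$ times the sum of the relative entropies of $U_l\rho U_l$ with respect to $\rho$. Since $U_lj_lU_l=-j_l$, the trace norm of $\rho-U_l\rho U_l$ is at least $2|\tr\rho j_l|/J$. By Pinsker's inequality the entropy grows at a rate of at least $\gamma L\,\cura(t)^2/J^2$. It cannot exceed $L\ln2$, which gives Eq.(\ref{eq:integral}). General initial states follow by continuity.

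\section{Conclusions}\label{sec:conclusions}

We have derived the oscillation and decay of the current, observed numerically on small rings in \cite{Choo}, for strongly repulsive fermions on arbitrarily large rings. At half-filling the leading current is carried by the coherence between a crystal and a state with one shifted string of particles. Dephasing damps long strings faster and turns their continuum into discrete modes. For weak dephasing the slowest modes have frequencies $V\pm[4J-2.34(J\gamma^2)^{1/3}]$ and decay rate $4.05(J\gamma^2)^{1/3}$ to leading order, while for $\gamma>4J$ only the frequency $V$ remains. At other fillings the leading current decays at the non-interacting rate $2\gamma$. For every interaction strength the slowest relaxation rate of the ring is of order $L^{-2}$.

We have not evaluated the constants $C$, and Eq.(\ref{eq:main}) does not apply to the smallest rings, where a string can wind around the system. We also do not claim that the dependence of $\lambda$ on $V$ and $\gamma$ is optimal. Future work could determine whether the current couples to the diffusive modes at higher order in $J/V$, which would give it a weak long-time tail, and whether the $\gamma^{2/3}$ law holds throughout the ordered phase $V>2J$.

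\begin{thebibliography}{99}
\bibitem{Fazio} R. Fazio, J. Keeling, L. Mazza, and M. Schir\`o, arXiv:2409.10300.
\bibitem{Pichler} H. Pichler, A. J. Daley, and P. Zoller, Phys. Rev. A {\bf 82}, 063605 (2010).
\bibitem{Poletti2012} D. Poletti, J.-S. Bernier, A. Georges, and C. Kollath, Phys. Rev. Lett. {\bf 109}, 045302 (2012).
\bibitem{CaiBarthel} Z. Cai and T. Barthel, Phys. Rev. Lett. {\bf 111}, 150403 (2013).
\bibitem{Choo} K. Choo, U. Bissbort, and D. Poletti, arXiv:1712.06703.
\bibitem{Nakagawa} Y. O. Nakagawa, G. Misguich, and M. Oshikawa, Phys. Rev. B {\bf 93}, 174310 (2016).
\bibitem{Medvedyeva} M. V. Medvedyeva, F. H. L. Essler, and T. Prosen, Phys. Rev. Lett. {\bf 117}, 137202 (2016).
\bibitem{EsslerPenc} F. H. L. Essler and P. Penc, arXiv:2607.25938.
\bibitem{Znidaric} M. \v{Z}nidari\v{c}, Phys. Rev. E {\bf 92}, 042143 (2015).
\bibitem{DeNardis} J. De Nardis, S. Gopalakrishnan, R. Vasseur, and B. Ware, arXiv:2109.13251.
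\bibitem{DMS} J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. {\bf 367}, 3807 (2015).
\bibitem{Fang} D. Fang, J. Lu, and Y. Tong, arXiv:2404.11503.
\bibitem{LiLu} B. Li and J. Lu, arXiv:2406.09115.
\bibitem{Castelnovo} C. Castelnovo, M. I. Dykman, V. N. Smelyanskiy, R. Moessner, and L. P. Pryadko, arXiv:1711.03068.
\bibitem{MacDonald} A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B {\bf 37}, 9753 (1988).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972); D. Poulin, Phys. Rev. Lett. {\bf 104}, 190401 (2010).
\bibitem{Ishimura} N. Ishimura and H. Shiba, Prog. Theor. Phys. {\bf 63}, 743 (1980).
\bibitem{Engel} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations} (Springer, 2000), Sec. V.3. The generator of a compact semigroup has finitely many eigenvalues to the right of any line $\re s=-\omega$. If none lies on the line, the semigroup equals the sum of their contributions up to $O(e^{-\omega t})$.
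\bibitem{McCoyWu} B. M. McCoy and T. T. Wu, Phys. Rev. D {\bf 18}, 1259 (1978).
\bibitem{Stoller} S. D. Stoller, W. Happer, and F. J. Dyson, Phys. Rev. A {\bf 44}, 7459 (1991).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Secs. 9.5 and 10.32.
\bibitem{Gomez} G. G\'omez-Santos, Phys. Rev. Lett. {\bf 70}, 3780 (1993).
\bibitem{Zadnik} L. Zadnik and M. Fagotti, SciPost Phys. Core {\bf 4}, 010 (2021).
\bibitem{Bohm} This is Bloch's argument; see D. Bohm, Phys. Rev. {\bf 75}, 502 (1949).
\bibitem{Caputo} P. Caputo, T. M. Liggett, and T. Richthammer, J. Amer. Math. Soc. {\bf 23}, 831 (2010).
\bibitem{Spohn} H. Spohn, J. Math. Phys. {\bf 19}, 1227 (1978).
\end{thebibliography}

\end{document}
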